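\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\w}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\h}{\vartheta}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathbf i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{{}^t\!}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pr}{\noindent\textit{Proof.}\hspace{2mm}}
\newcommand{\qed}{\hfill$\square$\bigbreak}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
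\newtheorem{remark}{Remark}

\title{A Thomae type formula for all K3 double planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto and Terasoma proved a Thomae type formula for the
four-dimensional family of K3 double planes branched along six lines.
We extend it, with the same weight and the same constant, to the
nineteen-dimensional family of all sextics with at most simple singularities.
Every such sextic is the determinant of a symmetric $3\times3$ matrix of
quadratic forms. The cubic invariant of this matrix, times the square of a
period, equals an explicit meromorphic modular form of weight two.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\tau$ be the period ratio of the elliptic curve $y^2=t(1-t)(1-kt)$,
$0<k<1$, and put $\w_B=\int_0^1dt/y$. Jacobi's formula says that
$$
\h_{[00]}^4(\tau)=\frac{1}{\pi^2}\w_B^2,\qquad
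\h_{[01]}^4(\tau)=\frac{1-k}{\pi^2}\w_B^2 .
$$
Up to a constant factor, the sum of the left sides is the value of the
Weierstrass function at a half period. So the formula has a second form,
\begin{equation}\label{jacobi}
-1+3\sum_{n\in\Z}\frac1{\cos^2\pi n\tau}-3\sum_{n\ne0}\frac1{\sin^2\pi n\tau}
=\frac{2-k}{\pi^2}\w_B^2 .
\end{equation}

The first form has an analogue for the K3 surfaces $y^2=\ell_1\cdots\ell_6$,
where the linear forms $\ell_j$ are the columns of a $3\times6$ matrix $x$.
Building on \cite{Ma}, Matsumoto and Terasoma \cite{MT} prove
\begin{equation}\label{MT}
\Theta_{\la J\ra}^2(\tau(x))=\frac1{4\pi^4}\,x\la J\ra\,\w_{34}(x)^2 .
\end{equation}
Here $\Theta_{\la J\ra}$ is one of ten theta constants on the domain of type
$I_{22}$, $x\la J\ra$ is a product of two complementary minors of $x$, and
$\w_{34}(x)$ is a period. Kawaguchi, Mukai and Yoshikawa \cite{KMY} prove a
formula of this kind with ten moduli. It expresses the Borcherds
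$\Phi$-function of an Enriques surface by resultants and a period, and
$\Phi$ specializes to $\Theta^4_{\la J\ra}$. For some lattice polarized
families with at most seven moduli, Clingher, Malmendier and Williams
\cite{CMW} identify Weierstrass coefficients with explicit modular forms;
see \cite{Sa} for a conjectural identification with ten moduli.
For general sextics, Looijenga \cite{Lo} shows that invariants correspond to
meromorphic modular forms, but this does not say which form belongs to a given
invariant.

In this paper, we extend (\ref{MT}) to all K3 double planes $y^2=F(t_0,t_1,t_2)$.
The extension has the shape of (\ref{jacobi}). It involves the following data.
\begin{enumerate}
\item $G$ is a symmetric $3\times3$ matrix of quadratic forms with $\det G=F$,
and $\la G\ra$ is its cubic invariant (\ref{cubic}).
\item $\al=\al(G)$ is one of $2^{20}-1$ characteristics. It defines a sublattice
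$L_\al$ of index two in the primitive cohomology (\S\ref{char}).
\item $\w$ is the period vector, $z\in L_\al$ is any primitive isotropic vector,
$\w_z=(z,\w)$ is the period integral over $z$, and $\tau=\w/\w_z$.
\item For $\lambda\in L_\al^\vee$ we put $c_\lambda=\e(\lambda)c(2\lambda^2)$,
where $\e$ is a character of order two of $L_\al^\vee/L_\al$ and
\begin{equation}\label{coeff}
\begin{aligned}
\sum_Nc(N)p^N
&=\frac{\bigl(\sum_{r\in\Z}p^{2r^2}\bigr)^4\sum_{r\in\Z}(-1)^rp^{r^2}}
{p^3\prod_{n\ge1}(1-p^{4n})^{18}}\\
&=p^{-3}-2p^{-2}+8p^{-1}-16+44p-\cdots .
\end{aligned}
\end{equation}
\end{enumerate}
The series
\begin{equation}\label{series}
\wp_\al(\tau)=-8+\frac32
\sum_{0\ne\lambda\in(L_\al^\vee\cap z^\perp)/\Z z}
\frac{c_\lambda}{\sin^2\pi(\lambda,\tau)}
\end{equation}
converges off its poles when $(\im\tau)^2$ is large, and continues to a
meromorphic modular form of weight two in nineteen variables.
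Our main theorem (Theorem \ref{main}) states that
\begin{equation}\label{formula}
\wp_\al(\tau)=\frac1{4\pi^4}\,\la G\ra\,\w_z^2
\end{equation}
whenever $F$ has at most simple singularities.

No K3 double plane is left out. By Theorem \ref{range}, a pair $(F,\al)$ comes
from a matrix $G$ exactly when $\wp_\al$ is holomorphic at the period of $F$,
and for each $F$ this holds for at least $2^{19}$ characteristics.
The poles cannot be avoided, since a nonzero holomorphic modular form of
positive weight on this domain has weight at least $17/2$.

For $G=\diag(\ell_1\ell_2,\ell_3\ell_4,\ell_5\ell_6)$, the invariant $\la G\ra$
is a sum of four of the $x\la J\ra$, and the series becomes the sum of the
corresponding $\Theta^2_{\la J\ra}$. In \S\ref{lines} we recover (\ref{MT})
in this way from (\ref{formula}) and \cite{Ma}.
In \S\ref{indep} we show that twenty of the $\wp_\al$ are algebraically
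independent, which is the largest possible number.

The proof of (\ref{formula}) has three steps. The series is an additive lift in
the sense of Borcherds \cite{Bo}. A degree count with an automorphic product
shows that the period of $\det G$ never meets its poles, so the series is a
cubic polynomial in $G$. The constant comes from a residue computation on the
K3 surfaces of Wehler \cite{We}.
The use of additive lifts to realize classical invariants goes back to
Allcock--Freitag \cite{AF} and Kond\=o \cite{Ko}; lifts with poles on
arrangements are studied in \cite{WW}. The relation between the matrices $G$,
points of order two and sublattices of index two is taken from
\cite{Be2,Ve,vG}.

\section{Double planes and symmetric determinants}

\subsection{Periods}

Let $S\cong\C^{28}$ be the space of ternary sextic forms. Let
$S^\circ\subset S^s$ be the open sets where the curve $C=\{F=0\}$ is smooth,
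respectively has at most simple singularities. For $F\in S^s$, the minimal
resolution $\cX(F)$ of $y^2=F$ is a K3 surface with the $2$-form
$$
\f=\frac{t_0dt_1\wedge dt_2-t_1dt_0\wedge dt_2+t_2dt_0\wedge dt_1}{y},
$$
normalized as in \cite{MT}. Let $h$ be the pull-back of a line. We identify
homology with cohomology. The lattice $T(F)=h^\perp\subset H^2(\cX(F),\Z)$ is
isometric to
$$
T=U\oplus U\oplus E_8\oplus E_8\oplus\Z e,\qquad e^2=-2 .
$$
Root lattices are negative definite, and a root is a vector of norm $-2$.
Let $\cD$ be a component of the cone
$\{\w\in T\otimes\C\mid\w^2=0,\ (\w,\bar\w)>0\}$, and let $\Gamma$ be its
stabilizer in $O(T)$. A suitable isometry $T(F)\cong T$ takes the class of $\f$
to a point $\w(F)\in\cD$, well defined modulo $\Gamma$. We have
$\w(sF)=s^{-1/2}\w(F)$.

We use two standard consequences of the Torelli theorem, the surjectivity of
the period map and simultaneous resolution; see \cite{Sh,Lo}.
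\begin{itemize}
\item[(P1)] The roots of $T(F)$ orthogonal to $\f$ form the root system spanned
by the exceptional curves. Its Weyl group $W(F)$ is the local monodromy group
at $F$. The vector $\w$ is holomorphic on the corresponding finite covering of
a neighborhood of $F$.
\item[(P2)] The periods fill the complement in $\cD$ of the hyperplanes
$\lambda^\perp$ with $\lambda\in T^\vee$, $\lambda^2=-1/2$.
Up to $W(F)$, an isometry $T(F)\to T(F')$ matching the classes of $\f$ is
induced by an isomorphism of double planes over an element of $SL_3(\C)$
taking $F$ to $F'$.
\end{itemize}

\subsection{Characteristics}\label{char}

The group $A=T/2T^\vee\cong\F_2^{20}$ carries a nondegenerate alternating form.
We call its nonzero elements \emph{characteristics}, and define $A(F)$ from
$T(F)$ in the same way. The next lemma is known (cf.\ \cite{vG,IOOV}); we
recall the construction for later use.

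\begin{lemma}\label{two}
For $F\in S^\circ$ there is an isomorphism $H_1(C,\F_2)\cong A(F)$ compatible
with monodromy and with the intersection forms.
\end{lemma}
\pr
A cycle $\gamma$ modulo $2$ on $C$ bounds a chain in $\P^2$. The sum of the two
lifts of this chain is a cycle on $\cX(F)$, well defined modulo $h$. This gives
an equivariant map
$$
H_1(C,\F_2)\to H_2(\cX(F),\F_2)/\la h\ra=T^\vee/2T^\vee .
$$
It sends the vanishing cycle of a node to the vanishing root, which lies in $T$
but not in $2T^\vee$ by (P2). Vanishing cycles generate $H_1(C)$, so the image is
a nonzero subgroup of $A$. The monodromy group of plane sextics is
$Sp_{20}(\Z)$ by \cite{Be1}. Hence the map is injective, and it is onto $A$ by
counting. The Picard--Lefschetz formulas for $C$ and $\cX(F)$ show that the
forms agree.
\qed

So for smooth $C$ a characteristic is the same as a point of order two of
$\mathrm{Pic}(C)$, or a connected \'etale double covering of $C$. The monodromy
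permutes the characteristics transitively. Thus the pairs $(F,\al)$ with
$F\in S^\circ$ form a connected covering $\widetilde S^\circ$ of $S^\circ$.
Let $\widetilde S$ be the normalization of $S$ in it. By (P1), its points over
$F\in S^s$ are the $W(F)$-orbits of characteristics.

For a characteristic $\al$ represented by $b\in T$, put
$$
L=L_\al=\{x\in T\mid(x,b)\in2\Z\},\qquad L^\vee=T^\vee+\Z\,b/2 .
$$
By transitivity we may take for $b$ a primitive isotropic vector of $U$. Thus
$$
L\cong U(2)\oplus U\oplus E_8\oplus E_8\oplus\Z e .
$$
The group $L^\vee/L\cong\F_2^3$ is generated by $e/2$ and by its two nonzero
isotropic elements $\xi_1,\xi_2$, which come from $U(2)$. We put
$$
\e(\lambda)=(-1)^{2(\lambda,\xi_1+\xi_2)},\qquad\text{so that}\quad
\e(\xi_1)=\e(\xi_2)=-1,\quad\e(e/2)=1 .
$$
One of the $\xi_i$ generates $T/L$, and an isometry of $L^\vee/L$ fixing it is
trivial. So the stabilizer $\Gamma_\al$ of $\al$ is the group of isometries
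of $L$ that preserve $\cD$ and act trivially on $L^\vee/L$.

\subsection{Symmetric matrices of quadratic forms}

Let $\cG\cong\C^{36}$ be the space of symmetric $3\times3$ matrices $G(t)$ of
ternary quadratic forms, and put $\cG^s=\det^{-1}(S^s)$. One copy of $SL_3(\C)$
acts on $t$, and another acts by congruence, $G\mapsto gG\,\tr g$.
If $F=\det G$ is reduced, the sequence
$$
0\to\cO_{\P^2}(-2)^3\xrightarrow{\ G\ }\cO_{\P^2}^3\to M\to0
$$
defines a torsion free sheaf $M$ of rank one on $C$, and
$M\cong\mathcal Hom(M,\cO_C(4))$ by symmetry. If $C$ is smooth, then
$\al(G)=M(-2)$ has order two, since it has no sections. Its double covering is
given on an affine chart by the square root of a principal $2\times2$ minor
of $G$. As $\cG$ is normal, $G\mapsto(\det G,\al(G))$ extends to a morphism
$$
\delta:\cG\to\widetilde S .
$$
This defines $\al(G)$, up to $W(\det G)$, for all $G\in\cG^s$.

Let $\Delta\subset\cG$ be the set of $G$ for which the divisor
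$\tr uG(t)u=0$ in $\P^2\times\P^2$ is singular. Let $\Delta'$ be the set of $G$
of rank at most one at some point of $\P^2$.

\begin{lemma}\label{geom}
\begin{itemize}
\item[$(1)$] Outside a subset of codimension at least two in $\cG$, the curve
$\det G=0$ has at most nodes.
\item[$(2)$] If $C$ has at most nodes, then $\det^{-1}(F)$ is a finite union of
$SL_3(\C)$-congruence classes. If $C$ is smooth, the class of $G$ is determined
by $\al(G)$. The map $\delta$ is dominant.
\item[$(3)$] $\Delta$ and $\Delta'$ are distinct irreducible hypersurfaces, each
dominating $S-S^\circ$, and $\deg\Delta=129$. For general $G\in\Delta$ the
vanishing root lies in $L_{\al(G)}$.
\end{itemize}
\end{lemma}
\pr
(1) Fix $p\in\P^2$. It suffices to show that a singularity at $p$ other than a
node imposes at least four conditions. If $G(p)$ has rank two, a principal
$2\times2$ minor is a unit at $p$. Then $F$ is a unit times the Schur
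complement, whose $2$-jet varies freely with the remaining diagonal entry.
Its value, gradient and Hessian determinant give four conditions.
The $G$ with $\operatorname{rank}G(p)\le1$ form an irreducible set of
codimension three, whose general member gives a node at $p$.

(2) The sheaf $M$ is the direct image of a line bundle on a partial
normalization of $C$, and self-duality prescribes the square of this bundle.
So there are finitely many $M$. If $G$ and $G'$ have isomorphic cokernels, then
after a congruence $G'=gG$ with $g\in GL_3(\C)$. Symmetry gives $gG=G\,\tr g$.
If $g_1$ is a square root of $g$ which is a polynomial in $g$, then
$G'=g_1G\,\tr g_1$. When the original determinants agree, the resulting
congruence is by a matrix in $\pm SL_3(\C)$. Thus the fibers over nodal curves
have dimension at most $8=36-28$, and $\delta$ is dominant.

(3) Consider the triples $(p,u,G)$ with $(p,u)$ a singular point of the divisor,
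and the pairs $(p,G)$ with $\operatorname{rank}G(p)\le1$. They form irreducible
varieties of dimension $35$. At their general points, $p$ is a node of $C$ and
$G(p)$ has rank two and one, respectively. So $\Delta$ and $\Delta'$ are
irreducible hypersurfaces, and they dominate $S-S^\circ$ by (1) and (2).
A general singular sextic has only one node, so $\Delta\ne\Delta'$.
Since $\Delta$ is the dual variety of $\P^2\times\P^2$ embedded by
$H=\cO(2,2)$, its degree is \cite[Ch.~2, \S3]{GKZ}
$$
\sum_{i=0}^4(i+1)c_{4-i}(\Omega^1)H^i=9-72+288-576+480=129 .
$$
At a node where $G$ has rank two, some principal minor is a unit. So the double
covering splits over the vanishing cycle, and Lemma \ref{two} gives the last
assertion.
\qed

\subsection{The cubic invariant}

Write $G_{kl}(t)=\sum_{i,j}G_{ij,kl}t_it_j$ with $G_{ij,kl}=G_{ji,kl}$.
With the alternating symbol $\epsilon$, put
\begin{equation}\label{cubic}
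\la G\ra=\frac23\sum
\epsilon_{i_1i_2i_3}\epsilon_{j_1j_2j_3}\epsilon_{k_1k_2k_3}\epsilon_{l_1l_2l_3}
\prod_{n=1}^3G_{i_nj_n,k_nl_n}.
\end{equation}
This is four times Cayley's first hyperdeterminant of the array $G_{ij,kl}$.

\begin{lemma}\label{inv}
Every cubic form on $\cG$ invariant under $SL_3(\C)\times SL_3(\C)$ is a
multiple of $\la G\ra$. We have $\la(t_kt_l)_{k,l}\ra=12$ and
$$
\la\diag(\ell_1\ell_2,\ell_3\ell_4,\ell_5\ell_6)\ra
=x\la135\ra+x\la145\ra+x\la235\ra+x\la245\ra .
$$
\end{lemma}
\pr
By Pieri's rule, $(\mathrm{Sym}^2\C^3)^{\otimes3}$ has a one-dimensional space of
$SL_3(\C)$-invariants. This gives the first assertion. For $(t_kt_l)$ we have
$G_{ij,kl}=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/2$, and
(\ref{cubic}) equals $\frac23\cdot\frac18(2\cdot36+6\cdot12)=12$.
If $G$ is diagonal and its entries have Gram matrices $Q_0,Q_1,Q_2$, then
$\la G\ra$ is four times the coefficient of $u_0u_1u_2$ in $\det\sum u_kQ_k$.
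Substitute $Q_0=(\ell_1\tr\ell_2+\ell_2\tr\ell_1)/2$, and so on.
\qed

\section{Modular forms on the period domain}

A modular form of weight $k$ for $\Gamma_\al$ is a $\Gamma_\al$-invariant
function on $\cD$, homogeneous of degree $-k$. We call $\lambda\in L_\al^\vee$
\emph{short} if $-2<\lambda^2<0$, that is, if $\lambda^2\in\{-1/2,-1,-3/2\}$.
Let $\cH_\al\subset\cD$ be the union of the hyperplanes $\lambda^\perp$ with
$\lambda$ short.

\subsection{The series $\wp_\al$}

We recall the case of weight two of \cite[Theorems 14.3 and 6.2]{Bo}.
Let $f=(f_\gamma)_{\gamma\in L^\vee/L}$ be a weakly holomorphic modular form of
weight $3-19/2=-13/2$ for the Weil representation of $L$. For $\lambda\in L^\vee$,
let $c_\lambda$ be the coefficient of $q^{\lambda^2/2}$ in $f_{\lambda+L}$.
There is a meromorphic modular form $\Psi_f$ of weight two for $\Gamma_\al$
with the following two properties. First, for $\w_0\in\cD$ the function
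$$
\Psi_f(\w)+\frac1{8\pi^2}\sum_{0\ne\lambda\in L^\vee\cap\w_0^\perp}
\frac{c_\lambda}{(\lambda,\w)^2}
$$
is holomorphic near $\w_0$. Second, let $z\in L$ be primitive and isotropic,
with $(z,L)=N\Z$. If $(z,\tau)=1$ and $\im\tau$ is general of large norm, then
$$
\Psi_f(\tau)=-\frac N4\sum_{j,k=1}^Nc_{jz/N}\,e^{2\pi\ii jk/N}B_2(k/N)
+\sum_\lambda c_\lambda\sum_{n\ge1}n\,e^{2\pi\ii n(\lambda,\tau)} .
$$
Here $B_2(x)=x^2-x+1/6$, and $\lambda$ runs over the elements of
$(L^\vee\cap z^\perp)/\Z z$ with $(\lambda,\im\tau)>0$.

\begin{proposition}\label{lift}
There is a meromorphic modular form $\wp_\al$ of weight two for $\Gamma_\al$
which has the expansion $(\ref{series})$ for every primitive isotropic
$z\in L_\al$. Its polar locus is $\cH_\al$. Near $\w_0\in\cD$ it differs by a
holomorphic function from
\begin{equation}\label{pole}
\frac3{\pi^2}\sum_{\pm\lambda}\frac{c_\lambda}{(\lambda,\w)^2},
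\end{equation}
where the sum is over the pairs of short vectors orthogonal to $\w_0$.
\end{proposition}
\pr
Let $q=e^{2\pi\ii\sigma}$, and let $\eta$ be Dedekind's function. Put
$$
g_0=-g_{\xi_1}=-g_{\xi_2}=\frac{\h_{[10]}^4(\sigma)}{2\eta^{12}(\sigma)},\qquad
g_{\xi_1+\xi_2}=\frac{\h_{[00]}^4(\sigma)+\h_{[01]}^4(\sigma)}{2\eta^{12}(\sigma)},
$$
$$
k_0=-\frac{\h_{[10]}(2\sigma)}{\eta^6(\sigma)},\qquad
k_1=\frac{\h_{[00]}(2\sigma)}{\eta^6(\sigma)} .
$$
The exponents of $q$ in $g_\gamma$ lie in $\gamma^2/2+\Z$, and those in $k_j$ lie
in $-j/4+\Z$. The classical inversion formulas and
$\h_{[00]}^4=\h_{[01]}^4+\h_{[10]}^4$ give
\begin{align*}
g_\gamma(-1/\sigma)&=\tfrac12\,\sigma^{-4}
\sum_{\gamma'}(-1)^{2(\gamma,\gamma')}g_{\gamma'}(\sigma),\\
k_j(-1/\sigma)&=\sqrt{\ii/2}\;\sigma^{-5/2}
\bigl(k_0(\sigma)+(-1)^jk_1(\sigma)\bigr).
\end{align*}
These are the Weil representations of $U(2)$ and $\Z e$. Hence
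$f_{\gamma+je/2}=g_\gamma k_j$ is a form of weight $-13/2$ for $L$.
The product $(g_0+g_{\xi_1+\xi_2})(k_0+k_1)$ is (\ref{coeff}) with $p=q^{1/4}$,
and its four terms have different exponents modulo $\Z$. So $f$ has the
coefficients $c_\lambda=\e(\lambda)c(2\lambda^2)$. For $\lambda^2<0$ this is
nonzero exactly when $\lambda$ is short.

Put $\wp_\al=-12\Psi_f$. Then (\ref{pole}) holds. Proportional short vectors
agree up to sign, so no pole cancels. Since $2L^\vee\subset L$, we have $N=1$
or $2$. The constant term of $\wp_\al$ is $-8$ if $N=1$. If $N=2$, then
$c_{z/2}=16$ and the constant term is $16=-8+\frac32c_{z/2}$. Now
$\sum_{n\ge1}ne^{2\pi\ii nx}=-1/(4\sin^2\pi x)$ gives (\ref{series}) in both
cases.
\qed

By construction, $\wp_{g\al}(g\w)=\wp_\al(\w)$ for $g\in\Gamma$.

\subsection{The period of a determinant avoids the poles}

\begin{proposition}\label{avoid}
If $G\in\cG^s$, then $\w(\det G)\notin\cH_{\al(G)}$. Moreover, the closures of
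$\delta(\Delta)$ and $\delta(\Delta')$ are distinct prime divisors of
$\widetilde S$.
\end{proposition}
\pr
Let $K=D_6\oplus A_1$. The nonzero classes of $D_6^\vee/D_6$ have shortest vectors
$v,s,s'$ of norms $-1,-3/2,-3/2$. That of $A_1^\vee/A_1$ has a shortest vector
$a$ of norm $-1/2$. The assignment
$$
\xi_1\mapsto s+a,\qquad\xi_2\mapsto s'+a,\qquad e/2\mapsto v+a
$$
is an anti-isometry of discriminant forms. So $L$ and $K$ are orthogonal
complements in the even unimodular lattice $II_{2,26}$. The list of norms shows
that every short $\lambda\in L^\vee$ is the projection of a root
$\lambda+\kappa$ of $II_{2,26}$ with $0\ne\kappa\in K^\vee$.

Borcherds' form $\Phi_{12}$ for $II_{2,26}$ has weight $12$, and its divisor is
the sum of the hyperplanes orthogonal to roots. Divide it by the linear forms
of the $31$ positive roots of $K$, and restrict it to $\cD$. By \cite{BKPS} and
\cite[Theorem 8.2]{GHS}, the result is a nonzero holomorphic modular form $\Phi$
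of weight $12+31=43$ and character $\det$ for $\Gamma_\al$. Each pair $\pm r$ of
roots not in $K$ contributes $\cD\cap r^\perp$ to its divisor. In particular,
$\Phi$ vanishes on $\cH_\al$ and on the hyperplanes of the roots of $L$.

By (P1), $D(G)=\Phi(\w(\det G))^2$, formed with $\al=\al(G)$, is holomorphic on
$\cG^s$. It is homogeneous of degree $86\cdot\frac32=129$. By Lemma \ref{geom}
and Hartogs' theorem, it is a nonzero polynomial vanishing on $\Delta$.
Since $\deg\Delta=129$, it is a reduced equation of $\Delta$. As $D$ depends only
on $\delta(G)$ and does not vanish on $\Delta'$, the second assertion follows.

Let $B\subset\cG^s$ be the set where $\w\in\cH_\al$. It is contained in $\Delta$.
Locally it is the image of the zero set of a holomorphic function on a finite
covering. So if $B$ is not empty, it contains a general point $G_0$ of $\Delta$.
Take a disc $G_s$ transversal to $\Delta$ at $G_0$. Then $\w$ is holomorphic in
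$\sqrt s$. At $s=0$ it is orthogonal to a root of $L$, by Lemma \ref{geom}\,(3),
and also to a root $\lambda+\kappa\notin L$. Hence $\Phi(\w)=O(s)$ and
$D(G_s)=O(s^2)$. This is impossible, because $D$ is reduced.
\qed

\section{Thomae type formula for double planes}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $G$ be a symmetric $3\times3$ matrix of ternary quadratic forms such that
$F=\det G$ has at most simple singularities. Put $\al=\al(G)$ and $\w=\w(F)$.
Then $\wp_\al$ is holomorphic at $\w$, and
$$
\wp_\al(\w)=\frac1{4\pi^4}\la G\ra .
$$
Equivalently, $(\ref{formula})$ holds for every primitive isotropic $z\in L_\al$.
\end{theorem}
\pr
By Propositions \ref{lift} and \ref{avoid}, $\wp_{\al(G)}(\w(\det G))$ is a
holomorphic function on $\cG^s$. It is homogeneous of degree three and invariant
under $SL_3(\C)\times SL_3(\C)$. By Lemma \ref{geom}\,(1) it extends to a cubic
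form on $\cG$. So Lemma \ref{inv} gives
\begin{equation}\label{prop}
\wp_{\al(G)}(\w(\det G))=\kappa\la G\ra
\end{equation}
for a constant $\kappa$. We have $\kappa\ne0$, since $\delta$ is dominant and
$\wp_\al\ne0$.

To find $\kappa$, we let the period approach a pole. Take a very general
$B\in\cG$, and put
$$
X=\{(t,u)\in\P^2\times\P^2\mid\tr tu=0,\ \tr uB(t)u=0\}.
$$
By \cite{We}, this is a K3 surface whose Picard group is generated by the two
hyperplane classes $h,h'$, with $h^2=h'^2=2$ and $(h,h')=4$. The algebraic classes
orthogonal to $h$ are the multiples of
$$
v=h'-2h,\qquad v^2=-6 .
$$
None is a root, so the first projection is a double covering branched along a
smooth sextic. This sextic is $F_0=\tr t\adj(B)t$, the discriminant of $B$ on the
line $\tr tu=0$. For small $s>0$, put
$$
G_s=s^{1/3}\bigl(B+s^{-1}\,t\,\tr t\bigr).
$$
By the formula for the determinant of a rank one perturbation and by
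Lemma \ref{inv},
$$
F_s:=\det G_s=F_0+s\det B,\qquad\la G_s\ra=12s^{-2}+O(s^{-1}).
$$
The family $\cX(F_s)$ is smooth near $s=0$, so $\w(F_s)$ is holomorphic there,
and $\al=\al(G_s)$ is constant for $s>0$. By (\ref{prop}), $\wp_\al(\w(F_s))$ is
unbounded. Hence $\w(F_0)$ is orthogonal to a short vector $\lambda$.
It is a rational multiple of $v$, and its norm forces $\lambda=\pm v/2$ and
$\lambda^2=-3/2$. So its class is $\xi_1+\xi_2+e/2$, and $c_\lambda=c(-3)=1$.
Lemma \ref{deriv} below gives $(\lambda,\w(F_s))=\pm\pi s+O(s^2)$.
By (\ref{pole}),
$$
\wp_\al(\w(F_s))=\frac3{\pi^4s^2}+O(s^{-1}).
$$
Therefore $12\kappa=3/\pi^4$.
\qed

\subsection{The derivative of a vanishing period}

\begin{lemma}\label{deriv}
In the notation above, $(v,\w(F_s))=\pm2\pi s+O(s^2)$.
\end{lemma}
\pr
Let $C\subset X$ be the ramification curve. Since $(v,C)=0$, the class $v$ is
represented by a cycle $\gamma$ in $X-C$. The period vanishes at $s=0$, and its
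derivative there is $\int_\gamma\psi$, where
$$
\psi=-\frac{\det B}{2F_0}\,\f .
$$

We first turn this integral into a sum of residues. Near a point of $C$, take
coordinates $(r,y)$ in which the covering involution is $y\mapsto-y$. Then
$\psi=E(r,y^2)\,dr\wedge dy/y^2$ with $E$ holomorphic. The anti-invariant form
$\beta=E(r,0)\,dr/y$ has a simple pole, and $\psi-d\beta$ is holomorphic.
These properties determine $\beta$ up to a holomorphic form. With an invariant
partition of unity, we patch the local forms to an anti-invariant form
$\tilde\beta$ on $X-C$. Then $\psi-d\tilde\beta$ is a smooth closed
anti-invariant form on $X$, so its integral over $h$ is zero.
The curve $R=\{u_0=0\}$ has class $h'$. Since $B$ is general, $R$ is smooth and
transversal to $C$, and $R\cap C$ lies in the chart $t_2\ne0$.
By Stokes' theorem,
\begin{equation}\label{stokes}
\int_\gamma\psi=\int_R(\psi-d\tilde\beta)
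=2\pi\ii\sum_{p\in R\cap C}\Res_p(\beta|_R).
\end{equation}

Write $t=(x,w,1)$, so that $\f=dx\wedge dw/y$. Let
$$
\begin{pmatrix}g&a&\mu\\a&k&*\\\mu&*&*\end{pmatrix}
$$
be the Gram matrix of $B(t)$ in the unimodular basis $(0,1,-w)$, $(1,0,-x)$,
$(0,0,1)$. Thus
\begin{equation}\label{entries}
\mu=B_{12}-wB_{22},\quad g=B_{11}-wB_{12}-w\mu,\quad a=B_{01}-wB_{02}-x\mu,
\end{equation}
and $F_0=gk-a^2$. With a suitable sign of $y$, the curve $R$ is given by $g=0$,
$y=\ii a$. At $p\in R\cap C$ we have $g=a=0$, $k\ne0$ and $\det B=-\mu^2k$, and
$(g,a)$ are local coordinates on the plane. Write $dx\wedge dw=J\,dg\wedge da$.
In the coordinates $(a,y)$ on $X$,
$$
\psi=\frac{J\det B}{k+g\,\partial k/\partial g}\,\frac{da\wedge dy}{y^2}.
$$
On $R$ we have $dw/g_x=J\,da$. Therefore
$$
\Res_p(\beta|_R)=\ii\,(\mu^2J)(p)=\ii\Res_p\theta,\qquad
\theta=\frac{\mu^2}a\,\frac{dw}{g_x}=-\frac{\mu^2}a\,\frac{dx}{g_w}.
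$$

The other possible poles of $\theta$ are the four points of $R$ with $t_2=0$.
At two of them $u=(0,0,1)$ and $w$ has a simple pole. There $dw/g_x$ vanishes,
$a$ has a triple pole, and $\mu=B_{11}/w-B_{12}$ has at most a double pole.
So $\theta$ is regular. At the other two, $t=(1,0,0)$, $w$ is finite and $x$ has
a simple pole. Let $g_2(w)$ be the coefficient of $x^2$ in $g$.
By (\ref{entries}),
$$
g_w\sim g_2'x^2,\qquad\mu\sim-\tfrac12g_2'x^2,\qquad a\sim\tfrac12g_2'x^3 .
$$
So $\theta\sim-dx/2x$ has residue $1/2$ at each of these points. Hence the
residues of $\theta$ on $R\cap C$ add up to $-1$, and (\ref{stokes}) equals
$2\pi$.
\qed

\section{The range of the formula}

\begin{theorem}\label{range}
Let $F\in S^s$, and let $\al$ be a characteristic. There is a matrix $G$ with
$\det G=F$ and $\al(G)=\al$ if and only if $\wp_\al$ is holomorphic at $\w(F)$.
If $\cX(F)$ has Picard number $\rho$, this holds for at least
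$2^{20}-2^{\rho-1}\ge2^{19}$ characteristics. In particular, Theorem \ref{main}
applies to every sextic with at most simple singularities.
\end{theorem}
\pr
Let $Y\subset\widetilde S$ be the open set of pairs $(F,\al)$ with $F\in S^s$ and
$\w(F)\notin\cH_\al$. By Proposition \ref{avoid}, $\delta(\cG^s)\subset Y$.
We prove the opposite inclusion in three steps.

\smallskip\noindent\textit{Smooth sextics.}
Let $(F,\al)\in\widetilde S^\circ$. By \cite[Corollary 2.4]{Be2}, the line bundle
$\al\otimes\cO_C(2)$ has a minimal resolution
$$
0\to\bigoplus\cO(-2-d_i)\to\bigoplus\cO(d_i)\to\al\otimes\cO_C(2)\to0
$$
by a symmetric matrix with determinant $F$. Its entries have degrees
$d_i+d_j+2$, those of degree $\le0$ vanish, and $\sum(d_i+1)=3$.
We list the possible degrees (cf.\ \cite{IOOV}). Since $\al\ne0$, all $d_i\le1$.
At most two of them equal $1$, because a smooth plane sextic has only one
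$g^2_6$. A row with diagonal entry zero cannot vanish at a point of $\P^2$,
since $F$ would be singular there. So such a row has at least three nonzero
entries. This excludes $d_i\le-2$. Hence the nonnegative $d_i$ are $(1,0)$ or
$(0,0,0)$, and in the first case $-1$ does not occur. In the second case it
occurs at most once. Otherwise, some combination of two such rows would consist
of three dependent linear forms, and would vanish at a point. We are left with
$$
(0,0,0),\qquad(1,0),\qquad(0,0,0,-1).
$$

These types divide $\widetilde S^\circ$ into disjoint constructible sets
$Z_0,Z_1,Z_2$. Each is the image of an open subset of a vector space, and $Z_0$
is the image of $\delta$. As $Z_0$ is dense, $Z_1$ and $Z_2$ are irreducible of
dimension at most $27$. For $n=1,3/2$, let $H_n\subset\widetilde S^\circ$ be the
locus where $\w$ is orthogonal to some $\lambda\in L_\al^\vee$ of norm $-n$.
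At a very general point of $\lambda^\perp$, the lattice $T\cap\w^\perp$ is
generated by $2\lambda$. By (P1) and (P2), $H_1$ and $H_{3/2}$ are therefore
nonempty hypersurfaces without common component. They lie in $Z_1\cup Z_2$ by
Proposition \ref{avoid}. So one of $Z_1,Z_2$ is contained in $H_1$, and the other
in $H_{3/2}$. Thus $Y\cap\widetilde S^\circ=Z_0$.

\smallskip\noindent\textit{Divisors of singular sextics.}
By (P2), a prime divisor of $\widetilde S$ which lies over $S-S^\circ$ and meets
$Y$ is determined by the $\Gamma_\al$-orbit of a root $r\in T$ with
$r/2\notin L^\vee$. Such a root is primitive in $L^\vee$. Since
$U(2)\oplus E_8\cong U\oplus D_8$, the lattice $L$ contains $U\oplus U$.
By Eichler's criterion \cite{GHS}, the orbit of a primitive vector of $L^\vee$ is
determined by its norm and its class modulo $L$. The class of $r$ lies in $T/L$,
so there are at most two such divisors. By Proposition \ref{avoid}, they are the
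closures of $\delta(\Delta)$ and $\delta(\Delta')$. Together with the first step,
this shows that the image of $\delta$ is dense in every prime divisor meeting $Y$.

\smallskip\noindent\textit{All sextics.}
Let $I$ be a polynomial on $\cG$ invariant under $SL_3(\C)$-congruence.
By Lemma \ref{geom}\,(2), $I=j\circ\delta$ for a rational function $j$ on
$\widetilde S$. By the second step, $j$ has no polar divisor meeting $Y$. Since
$\widetilde S$ is normal, $j$ is regular on $Y$. These functions define a section
over $Y$ of the morphism $\cG/\!/SL_3(\C)\to\widetilde S$ induced by $\delta$.
The quotient map $\cG\to\cG/\!/SL_3(\C)$ is surjective, so $Y\subset\delta(\cG^s)$.

\smallskip
It remains to count. Suppose that a short $\lambda\in L_\al^\vee$ is orthogonal
to $\w(F)$. Then $\lambda\notin T^\vee$ by (P2), so $2\lambda$ represents $\al$.
Thus $\al$ lies in the image in $A$ of $T\cap\w(F)^\perp$, a lattice of rank
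$\rho-1\le19$.
\qed

\section{Applications}

\subsection{Six lines}\label{lines}

We use the notation of \cite{MT}, and write $T(x)\subset T$ for the rank six
lattice of \cite[\S2]{MT}. The results of \cite{Ma} imply that
$$
\Theta_{\la J\ra}^2(\tau(x))=\kappa_0\,x\la J\ra\,\w_{34}(x)^2
$$
for some constant $\kappa_0$ independent of $J$; see \cite[\S4]{MT}.
The proof below does not use the value of $\kappa_0$.

\begin{proposition}\label{six}
For $G=\diag(\ell_1\ell_2,\ell_3\ell_4,\ell_5\ell_6)$ and $\al=\al(G)$, we have
$$
\wp_\al(\w/\w_{34})=\Theta^2_{\la135\ra}+\Theta^2_{\la145\ra}
+\Theta^2_{\la235\ra}+\Theta^2_{\la245\ra},
$$
where the theta constants are evaluated at $\tau(x)$. Consequently
Theorem \ref{main} implies $(\ref{MT})$.
\end{proposition}
\pr
By Theorem \ref{main} and Lemma \ref{inv}, the right side is $4\pi^4\kappa_0$
times the left side. This relation continues to the whole domain of type
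$I_{22}$. We compare limits along the ray $\ii rP$, $r\to\infty$, where $P$ is a
very general positive definite Hermitian matrix. The four theta constants have
the characteristics $[0000]$, $[1100]$, $[1000]$, $[0100]$, so the right side
tends to $1$.

We next identify the cusp. Move to the normal form
$$
(\ell_2,\ell_3,\ell_4,\ell_5)=(1-s_1,\ s_1,\ s_2,\ 1-s_2),
$$
with $\ell_1,\ell_6$ close to $1$. The torus $|s_1|=|s_2|=2$ lifts to an isotropic
class $\zeta\in T(x)$. By \cite[\S2.4]{MT} its period is
$\pm4\pi^2F_S=\pm2\w_{34}$. So $\pm\zeta$ is the basis vector $\gamma'_{34}$ of
\cite[\S2.3]{MT}, where it is also shown that $T(x)^\vee=\frac12T(x)$.

Deform $G$ slightly so that $C$ becomes smooth. By the construction in
Lemma \ref{two}, $(\zeta,\al)$ is the monodromy of the double covering along the
intersection of $C$ with the solid torus $|s_1|\le2$, $|s_2|=2$. This consists of
two loops, near $\ell_2=0$ and $\ell_3=0$. On them the minors
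$\ell_3\ell_4\ell_5\ell_6$ and $\ell_1\ell_2\ell_5\ell_6$ have winding numbers $2$
and $1$, respectively. So $(\zeta,\al)$ is odd. Hence $T=L+\Z\zeta$,
$\e(\zeta)=-1$, and $z=2\zeta$ is primitive in $L$, with $\w_z=\pm4\w_{34}$.

Now use (\ref{series}) for this $z$. Along the ray, a term tends to zero unless
$(\lambda,\tau)$ is constant, that is, unless $\lambda$ projects to a multiple
$m\zeta$ in $T(x)\otimes\Q$. In that case $(\lambda,\tau)=m/2$. Moreover
$m\in\frac12\Z$, because $L^\vee\cap\zeta^\perp\subset T^\vee$. If $m\notin\Z$, the
terms of $\lambda$ and $\lambda+\zeta$ cancel. If $m\in\Z$, then $\lambda-m\zeta$ is
orthogonal to $T(x)$, and it is not short by Proposition \ref{avoid}. So either
$\lambda=m\zeta$ or $c_\lambda=0$. Only $\lambda=\zeta$ remains, and the series
tends to $-8+\frac32\cdot16=16$. Hence $\wp_\al(\w/\w_{34})$ tends to $1$, and
$\kappa_0=1/4\pi^4$.
\qed

\subsection{Algebraic independence}\label{indep}

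Five of the ten functions $x\la J\ra$ are algebraically independent.
The counterpart on the twenty-dimensional cone $\cD$ is as follows.

\begin{proposition}\label{twenty}
There is a basis $\al_1,\dots,\al_{20}$ of $A$ such that the functions
$\wp_i=\wp_{\al_i}$ are algebraically independent. Their values determine a
general sextic form up to finitely many $SL_3(\C)$-orbits.
\end{proposition}
\pr
Choose $v_1,\dots,v_{16}\in E_8\oplus E_8$ of norm $-4$, independent modulo $2$.
With standard bases $z_j,z_j'$ $(j=1,2)$ of the two copies of $U$, put
$$
v_{16+j}=z_j-2z_j',\qquad v_{18+j}=e+z_j-z_j' .
$$
All $v_i$ have norm $-4$, and their classes $\al_i$ form a basis of $A$.
Let $I$ be a set of indices not containing both $19$ and $20$. The $v_i$ with
$i\in I$ span a negative definite space. Let $N$ be its intersection with $T$,
and put $\cD_I=\cD\cap N^\perp$. The map $N/2N\to A$ is injective, and its image is
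spanned by the $\al_i$ with $i\in I$. So a short vector
$\lambda\in L_{\al_j}^\vee\cap(N\otimes\Q)$ exists only if $j\in I$. In that case
$2\lambda\equiv v_j\bmod2N$, so $\lambda^2=-1$ and $c_\lambda=-2$.

Hence $\wp_j$ is regular at a general point of $\cD_I$ if $j\notin I$.
If $j\in I$, its restriction to $\cD_{I-\{j\}}$ has a pole along $\cD_I$, because
all coefficients in (\ref{pole}) have the same sign. On $\cD_{\{1,\dots,18\}}$, the
functions $\wp_{19}$ and $\wp_{20}$ have the same weight and different poles, so
they are algebraically independent. Suppose that $\wp_{i+1},\dots,\wp_{20}$ are
independent on $\cD_{\{1,\dots,i\}}$. In a relation among $\wp_i,\dots,\wp_{20}$ on
$\cD_{\{1,\dots,i-1\}}$, the leading coefficient with respect to $\wp_i$ would vanish
on $\cD_{\{1,\dots,i\}}$. So there is no such relation, and descending induction
gives the first assertion. The second follows, since by Theorem \ref{main} the
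$\wp_i$ are algebraic functions of $F$.
\qed

\begin{remark}
We do not know whether the values of all $2^{20}-1$ functions $\wp_\al$ determine
the orbit of a general sextic uniquely.
\end{remark}

\end{document}
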